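# Uniqueness by noise for generalized backward doubly stochastic differential equations and SPDEs with continuous nonlinear Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

Semi-linear stochastic partial differential equations with a nonlinear Neumann condition are studied when the interior and boundary nonlinearities are only continuous in the unknown. Extremal viscosity solutions are constructed from generalized backward doubly stochastic differential equations. Both problems are shown to have a unique solution as soon as, at each time, the origin lies outside the convex hull of the values of the noise coefficient. One Brownian motion is enough, and the operator may be degenerate. A counterexample shows that a nowhere vanishing noise coefficient is not enough.

## 1. Introduction

Pardoux and Peng [20] found that backward doubly stochastic differential equations (BDSDEs) represent smooth solutions of semi-linear stochastic partial differential equations (SPDEs). A viscosity theory for non-smooth solutions was begun by Lions and Souganidis [19], and Buckdahn and Ma [7] tied it to BDSDEs. Extending the deterministic work of Pardoux and Zhang [23], Boufoussi, Van Casteren and Mrhardy [5] considered the Neumann problem

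$$
\begin{cases}
du+[Lu+f(t,x,u,\sigma^*Du)]\,dt+\langle g(t,x,u),\overleftarrow{dB_t}\rangle=0 &\text{in }[0,T)\times G,\\
\partial_nu+h(t,x,u)=0&\text{on }[0,T)\times\partial G,\\
u(T,\cdot)=l,
\end{cases}\tag{1}
$$

together with the generalized BDSDE

$$
\begin{aligned}
Y_s=l(X_T)&+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr+\int_s^Th(r,X_r,Y_r)\,dk_r\\
&+\int_s^T\langle g(r,X_r,Y_r),\overleftarrow{dB_r}\rangle-\int_s^T\langle Z_r,dW_r\rangle .
\end{aligned}\tag{2}
$$

Here $X=X^{t,x}$ is the reflected diffusion generated by $L$, and $k$ is its boundary process. Their main result [5, Theorem 4.7] says that, for Lipschitz $f$ and $h$, the field $Y_t^{t,x}$ is a stochastic viscosity solution of (1). Uniqueness for (1) is not discussed there.

This existence theorem has since been adapted to integro-differential equations, variational inequalities and obstacle problems [3, 24, 25]. Uniqueness theorems are available in the whole space [6, 7, 11] and, for gradient noise, in convex domains with a homogeneous Neumann condition [13]. These works impose a condition of Lipschitz, monotonicity or Osgood type in the unknown. For continuous coefficients one knows that BDSDEs have solutions, possibly a continuum of them [2, 26, 27]. When $g=0$, uniform continuity in $z$ is compatible with uniqueness, but uniform continuity in $y$ is not [15].

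Our purpose is to remove the Lipschitz assumptions on $f$ and $h$. Existence will be proved for all continuous coefficients of linear growth. The main result, Theorem 4.2, is that the solutions of (1) and (2) are also *unique* if $f$ is uniformly continuous in $(y,z)$ for bounded $y$ and

$$
0\notin\operatorname{conv}\{g(t,x,y):x\in\overline G,\ y\in\mathbb R\}\qquad\text{for every }t\in[0,T].\tag{N}
$$

No modulus of continuity is prescribed for $f$ or $h$, and $L$ may be degenerate. For a single Brownian motion, (N) just says that $g$ does not vanish. For two Brownian motions we show that (N) cannot be replaced by $|g|=1$. The solution is continuous when $L$ is elliptic, but in general a continuous solution need not exist. Unlike [5], we take $f$ and $h$ non-random, and for uniqueness we use one more derivative of the flow of $g$.

Restoration of uniqueness by noise goes back to Zvonkin [28]. The SPDE results that we know, such as [1, 8, 10, 14], use a noise acting in infinitely many directions. Here the noise is finite-dimensional, so neither $f$ nor $h$ can be removed by a change of measure. We show instead that the minimal solution, evaluated at a small Cameron–Martin translate of $B$, dominates the maximal solution. We then use the observation, classical for scalar equations (see for instance [14]), that ordered random variables with the same law are equal. The main difficulty is that a translation of $B$ creates a strict inequality in the equation but none in the boundary condition.

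Section 2 constructs the extremal solutions of (2). Section 3 identifies them with the extremal viscosity solutions of (1). Uniqueness is proved in Section 4, and Section 5 contains the counterexamples.

## 2. Generalized BDSDEs with continuous coefficients

### 2.1. Notation and assumptions

Let $W$ and $B$ be the coordinate processes on two $d$-dimensional Wiener spaces $(\Omega_1,\mathbb P_1)$ and $(\Omega_2,\mathbb P_2)$. We work on their product and use the completed $\sigma$-fields $\mathcal F_s=\mathcal F^W_s\vee\mathcal F^B_{s,T}$. A *path* will always mean a point of $\Omega_2$.

As in [5], $G=\{\phi>0\}\subset\mathbb R^n$ is a bounded domain, where $\phi\in C_b^2$, $\partial G=\{\phi=0\}$ and $|\nabla\phi|=1$ on $\partial G$. We may assume $\phi\le1/2$. We write

$$\partial_n=\langle\nabla\phi,D_x\rangle,\qquad L=\tfrac12\operatorname{tr}(\sigma\sigma^*D_x^2)+\langle b,D_x\rangle .$$

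Let $\eta$ be the backward Stratonovich flow

$$\eta(t,x,y)=y+\int_t^T\langle g(s,x,\eta(s,x,y)),\circ\overleftarrow{dB_s}\rangle .$$

The following two assumptions hold throughout.

**(H1)** The functions $\sigma(x)$ and $b(x)$ are Lipschitz. The real functions $f,h,l$ are non-random and continuous, and
$$|f|\le K(1+|y|+|z|),\qquad |h|\le K(1+|y|),\qquad |l|\le K.$$

**(H2)** The function $g$ belongs to $C_b^{0,2,3}([0,T]\times\mathbb R^n\times\mathbb R;\mathbb R^d)$, the subscript meaning bounded derivatives. For almost every path, $\eta$ and its derivatives in $(x,y)$ up to order two are continuous, and $\eta(t,x,\cdot)$ is an increasing diffeomorphism of $\mathbb R$, with inverse $\eta^{-1}$.

Assumption (H2) is the setting of [5, (H5) and Remark 3.2]. For comparison and uniqueness we add:

**(H3)** For almost every path, the derivatives of $\eta$ in $(x,y)$ up to order three are continuous, and are $\frac14$-Hölder in $t$ locally uniformly in $(x,y)$.

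By [17, Section 4.6] and Kolmogorov's criterion, the flow has all these properties if $g$ and $\langle g,g_y\rangle$ have bounded continuous derivatives in $(x,y)$ of orders one to four.

The reflected diffusion satisfies $(X_s,k_s)=(x,0)$ for $s\le t$, and afterwards

$$dX=b(X)\,ds+\sigma(X)\,dW+\nabla\phi(X)\,dk,$$

where $k$ increases only when $X\in\partial G$. We recall the standard estimates ([23, Section 3], [21, Chapter 4]), valid for all $\mu>0$ and $p\ge2$:

$$
\begin{gathered}
\mathbb Ee^{\mu k_T^{t,x}}\le C_\mu,\qquad \mathbb Ek^{t,x}_{t+\delta}\le C\sqrt\delta,\\
\big\|\sup_s|X_s^{t,x}-X_s^{t',x'}|\big\|_p\le C_p\big(|x-x'|+|t-t'|^{1/2}\big).
\end{gathered}\tag{3}
$$

A *solution* of (2) is a jointly measurable pair $(Y,Z)$ satisfying (2), with $Y$ continuous and $(Y_s,Z_s)$ being $\mathcal F_s$-measurable, such that

$$\mathbb E\Big[\sup_se^{\mu k_s}|Y_s|^2+\int_0^Te^{\mu k_s}|Z_s|^2ds\Big]<\infty\qquad\text{for all }\mu .$$

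### 2.2. Lipschitz coefficients

If $f$ and $h$ are Lipschitz in $(y,z)$, then (2) has a unique solution [5, Theorem 2.1 and Proposition 2.4]. We also need two routine facts.

**Lemma 2.1.** (a) *For every solution, $\sup|Y|$ and $\int|Z|^2ds$ have moments of all orders, with bounds that depend on $(t,x,f,h,l)$ only through $K$.*

(b) *If $(f,h,l)\le(f',h',l')$ and one of the two sets of data is Lipschitz in $(y,z)$, then any corresponding solutions satisfy $Y\le Y'$.*

**Proof.** Use the Itô formula [5, Lemma 2.3] with the weight $e^{\mu(s+k_s)}$. For large $\mu$, the derivative of the weight absorbs the linear terms in $ds$ and $dk$. For (a), apply the formula to $|Y|^p$, truncated to quadratic growth as in [20, Theorem 1.4], and then use the Burkholder–Davis–Gundy (BDG) inequality and (3). For (b), apply it to smooth approximations of $((Y-Y')^+)^2$. □

The dependence of $k$ on the starting point makes continuity delicate, even when $g=0$; see [22]. We therefore give a proof.

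**Proposition 2.2.** *Let $f,h,l$ be Lipschitz in all their variables. Then $u(t,x)=Y_t^{t,x}$ is $\mathcal F^B_{t,T}$-measurable and has a continuous version. For this version, $Y_s^{t,x}=u(s,X_s^{t,x})$ for $s\ge t$, almost surely.*

**Proof.** Measurability follows from uniqueness, since the equation on $[t,T]$ involves only the increments of $W$ and $B$ after $t$. Let primes refer to a second starting point, and put

$$\Delta=Y-Y',\quad \Delta^*=\sup|\Delta|,\quad \Lambda=\int\nabla\phi(X)\,dk,\quad \varrho=\sup(|X-X'|+|\Lambda-\Lambda'|).$$

By the equation for $X$, the last bound in (3) also holds for $\varrho$. Below, $\Xi$ denotes random variables all of whose moments are bounded uniformly in the starting points. We have

$$
h(s,X,Y)\,dk-h(s,X',Y')\,dk'=\langle h(s,X,Y)\nabla\phi(X),d(\Lambda-\Lambda')\rangle+O\big(|\Delta|+(1+|Y|)\varrho\big)\,dk'.
$$

Let $p\ge4$ be even, and apply Itô's formula to $e^{\mu(s+k'_s)}\Delta_s^p$. The only term not handled by the usual Lipschitz estimates is $p\int\langle\Gamma,d(\Lambda-\Lambda')\rangle$, where

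$$\Gamma=e^{\mu(s+k')}\Delta^{p-1}h(s,X,Y)\nabla\phi(X).$$

By Lépingle's inequality [12, Chapter 14], the $3$-variations of $X,Y,Y'$ have moments of all orders. Hence
$$\|\Gamma\|_\infty+\|\Gamma\|_{3\text{-var}}\le\Xi(\Delta^*)^{p-2}.$$
Interpolation gives $\|\Lambda-\Lambda'\|_{4/3\text{-var}}\le(2\varrho)^{1/4}(k_T+k_T')^{3/4}$. Since $\frac13+\frac34>1$, Young's inequality [12, Chapter 6] bounds the term in question, on any interval, by $\Xi(\Delta^*)^{p-2}\varrho^{1/4}$. For large $\mu$, the BDG inequality now yields

$$\mathbb E(\Delta^*)^p\le\mathbb E\big[\Xi(\Delta^*)^{p-2}\varrho^{1/4}\big].$$

By Hölder's inequality, $\|\Delta^*\|_p\le C_p(|x-x'|+|t-t'|^{1/2})^{1/8}$, and Kolmogorov's criterion applies.

The same estimate holds for $\mathcal F_s^W$-measurable starting points at time $s$. The last assertion holds for finitely valued starting points by uniqueness, and follows for $X_s^{t,x}$ by approximation. □

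### 2.3. Minimal and maximal solutions

We use the approximation of Lepeltier and San Martín [18], as in [2, 26]. For integers $m>K$, let $f^m,h^m$ be the sup-convolutions of $f,h$ with slope $m$ in all variables, and let $f_m,h_m$ be the inf-convolutions. Define $l^m,l_m$ in the same way, adding $1/m$ to the first and subtracting $1/m$ from the second. These functions are Lipschitz, and they converge monotonically and locally uniformly. The growth bounds on $f$ and $h$ are preserved.

Let $u^m,u_m$ be the corresponding continuous fields. By Lemma 2.1,
$$u_m\le u_{m+1}\le u^{m+1}\le u^m.$$
Put
$$\underline u=\sup_mu_m,\qquad \overline u=\inf_mu^m .$$
Thus $\underline u$ is lower and $\overline u$ is upper semicontinuous. All these fields lie between the two continuous fields with data $\pm\big(K(1+|y|+|z|),\,K(1+|y|),\,K+1\big)$. We denote by $\mathcal R<\infty$ the larger of the sup norms of those two fields.

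**Theorem 2.3.** *For every $(t,x)$, equation (2) has a minimal solution $\underline Y$ and a maximal solution $\overline Y$. For $s\ge t$ they are given by $\underline u(s,X_s)$ and $\overline u(s,X_s)$.*

**Proof.** The solutions $Y^m$ with data $(f^m,h^m,l^m)$ decrease, and they are dominated by a variable with all moments. The $Z^m$ are bounded in $L^2(ds\otimes\mathbb P)$.

In Itô's formula for $|Y^m-Y^j|^2$, the terms containing $l,f,h,g$ therefore tend to zero in $L^1$, by the Cauchy–Schwarz inequality and dominated convergence. Hence $Z^m$ converges in $L^2$, and by BDG $Y^m$ converges uniformly in $L^2$. The limit satisfies (2), and it has the required integrability by Lemma 2.1(a). It is maximal by Lemma 2.1(b), and Proposition 2.2 gives its representation. The minimal solution is treated in the same way. □

## 3. Viscosity solutions

### 3.1. Preliminaries and definitions

Fix a path. For $\varphi\in C^{1,2}$ put $\psi=\eta(t,x,\varphi(t,x))$ and

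$$
\begin{aligned}
\mathcal A\varphi&=\eta_y(t,x,\varphi)\,\varphi_t+L\psi+f(t,x,\psi,\sigma^*D\psi)-\tfrac12\langle g,g_y\rangle(t,x,\psi),\\
\mathcal B\varphi&=\partial_n\psi+h(t,x,\psi).
\end{aligned}
$$

An *interval* will mean a subinterval of $[0,T)$ that is open on the right.

**Definition 3.1.** A bounded upper semicontinuous function $u$ is a *subsolution* of $(f,h)$ on an interval $I$ if the following holds. Whenever $u-\psi$ has a local maximum equal to $0$ at $(t,x)$, relative to $I\times\overline G$, either $\mathcal A\varphi(t,x)\ge0$, or $x\in\partial G$ and $\mathcal B\varphi(t,x)\ge0$. *Supersolutions* are defined symmetrically.

A measurable field $u$ on $\Omega_2\times[0,T]\times\overline G$, with $u(t,x)$ being $\mathcal F^B_{t,T}$-measurable, is a *stochastic viscosity solution* of (1) if for almost every path its upper semicontinuous envelope is a subsolution on $[0,T)$, its lower semicontinuous envelope is a supersolution on $[0,T)$, and both envelopes equal $l$ at time $T$.

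**Remark 3.1.** For continuous fields, this is the path-by-path property on which the proof of [5, Theorem 4.7] rests, and it implies [5, Definition 3.1]. The latter tests only at stopping times. Read with two-sided neighbourhoods, it is too weak for uniqueness: by the law of the iterated logarithm, $B_T^1-B_t^1$ satisfies it vacuously whenever $l=0$.

We shall restart the Doss–Sussmann transformation at a *base time* $t_*\in[0,T]$. Put

$$\Theta(t,x,r)=\eta\big(t,x,\eta^{-1}(t_*,x,r)\big).$$

The *transform* of $u$ is the function $v$ defined by $u=\Theta(t,x,v)$, so that $v=u$ at time $t_*$. By the chain rule, $u$ is a subsolution (supersolution) exactly when $v$ is one, in the sense of [9, Section 7], for

$$v_t+Lv+F(t,x,v,\sigma^*Dv)=0,\qquad \partial_nv+H(t,x,v)=0.\tag{4}$$

Here, with $J=1/\Theta_r$ and $q=J\Theta_{rr}/2$,

$$
\begin{aligned}
F&=q|z|^2+J\big[f(t,x,\Theta,\sigma^*\Theta_x+\Theta_rz)-\tfrac12\langle g,g_y\rangle(t,x,\Theta)+L\Theta+\langle\sigma^*\Theta_{xr},z\rangle\big],\\
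H&=J\big[h(t,x,\Theta)+\partial_n\Theta\big].
\end{aligned}
$$

On functions of $(t,x,r)$, the operators $L$ and $\partial_n$ act in $x$ only. Since $\Theta(t_*,x,r)=r$, assumption (H3) gives

$$|q|+|q_r|\le C|t-t_*|^{1/4}\tag{5}$$

for bounded $r$, uniformly in $t_*$.

### 3.2. Existence

**Theorem 3.2.** *The fields $\underline u$ and $\overline u$ are stochastic viscosity solutions of (1). For almost every path, $\overline u$ is a subsolution and $\underline u$ is a supersolution on every interval.*

**Proof.** First take data as in Proposition 2.2, and let $t_*=T$. By the Itô–Ventzell computation in [5, Theorem 4.6], the process $U_s=\eta^{-1}(s,X_s,Y_s)=v(s,X_s)$ satisfies

$$dU=-F(s,X,U,V)\,ds-H(s,X,U)\,dk+\langle V,dW\rangle,\tag{6}$$

where $V=(\eta^{-1})_yZ+\sigma^*(\eta^{-1})_x$. Fix a path for which (6) holds $\mathbb P_1$-almost surely for all starting points in a countable dense set.

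Suppose that the subsolution property fails at $(t,x)$ for some $\varphi$. We may assume that $v-\varphi$ has there a strict maximum $0$ on $Q=[t,t+\delta]\times\{x'\in\overline G:|x'-x|\le\delta\}$. For small $\delta$,
$$\varphi_t+L\varphi+F(\cdot,v,\sigma^*D\varphi)\le-c<0\quad\text{in }Q,$$
and $\partial_n\varphi+H(\cdot,v)\le0$ at the points of $Q$ with $x'\in\partial G$.

Let $\widetilde U=U-\varphi(s,X)$ and $\widetilde V=V-\sigma^*D\varphi$. Until $(s,X_s)$ leaves $Q$,

$$d\widetilde U\ge(c-C|\widetilde V|-C|\widetilde V|^2)\,ds+\langle\widetilde V,dW\rangle\ge-C'|\widetilde V|^2ds+\langle\widetilde V,dW\rangle .$$

So $\exp(2C'\widetilde U)$, stopped on leaving $Q$, is a bounded submartingale. Its final value is at most a fixed constant less than $1$. Its initial value tends to $1$ as the starting point tends to $(t,x)$ in $Q$. This is a contradiction. The supersolution property is symmetric.

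For general data, apply this to $u^m$ and $u_m$. The coefficients in (4) converge locally uniformly, so stability under half-relaxed limits [9, Section 6] gives the required inequalities. The terminal conditions follow from $u_m\le\underline u\le\overline u\le u^m$. □

### 3.3. Comparison

From now on (H3) is assumed. Until the end of Section 4.1 the path is fixed, and constants may depend on it.

The next lemma will be applied with three barriers. Concavity in the unknown is used to control the quadratic term, an idea taken from Kobylanski [16] and, on short time intervals, from Diehl and Friz [11]. The boundary is handled in the usual way [4, 9].

**Lemma 3.3.** *Let $f$ be Lipschitz in $(y,z)$, and let $R\ge1$. There is a constant $C\ge1$ for which the following holds, for every base time $t_*$, every $\lambda\ge0$ and all $h_1,h_2$ satisfying* (H1).

*Near $(t,x)\in I\times\overline G$, let $u$ be a subsolution of $(f,h_1)$ and $u'$ a supersolution of $(f+\lambda,h_2)$, with transforms $v$ and $w$. Let $\beta(\cdot,\cdot,r)$ be defined near $(t,x)$ for all $r\in\mathbb R$, of class $C^1$ in time and $C^2$ in $(x,r)$, with $\beta_r\ge-1/2$. Suppose that $v-w-\beta(\cdot,\cdot,w)$ has a local maximum equal to $0$ at $(t,x)$, relative to $I\times\overline G$. Evaluating at $(t,x,w(t,x))$, put*

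$$s=|t-t_*|,\quad a_0=|\beta|+|\beta_r|,\quad a_1=|\sigma^*\beta_x|,\quad a_2=|\sigma^*\beta_{xr}|.$$

*Assume that $|v|,|w|\le R$, $\beta_r\le2R$ and $\beta_{rr}<-Cs^{1/4}a_0$ at this point. Then either*

$$\frac\lambda C\le\beta_t+L\beta+C(a_0+a_1+a_1^2)+C\,\frac{a_0^2+s^{1/2}a_1^2+a_2^2}{|\beta_{rr}|},\tag{7}$$

*or $x\in\partial G$ and*

$$0\le\partial_n\beta+Ca_0+C|h_1(t,x,u)-h_2(t,x,u')|.\tag{8}$$

**Proof.** Let $F,H_1,H_2$ correspond to $f,h_1,h_2$. The function $\widetilde w=w+\beta(\cdot,\cdot,w)$ is a supersolution of (4) with coefficients $\widetilde F,\widetilde H$ defined as follows: for $\widetilde z=(1+\beta_r)z+\sigma^*\beta_x$,

$$
\begin{aligned}
\widetilde F(r+\beta,\widetilde z)&=(1+\beta_r)\big(F(r,z)+\lambda J\big)-\beta_t-L\beta-\langle\sigma^*\beta_{xr},z\rangle-\tfrac12\beta_{rr}|z|^2,\\
\widetilde H(r+\beta)&=(1+\beta_r)H_2(r)-\partial_n\beta .
\end{aligned}
$$

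The function $F-q|z|^2$ has linear growth in $z$, is Lipschitz in $z$, and is Lipschitz in $r\in[-R,R]$ with constant $O(1+|z|)$. Together with (5), this gives at the contact point

$$|F(v,\widetilde z)-(1+\beta_r)F(w,z)|\le C_1\big[s^{1/4}(a_0|z|^2+a_1|z|+a_1^2)+a_0(1+|z|)+a_1\big].$$

Take $C\ge4C_1$ large enough. By Young's inequality,
$$(F-\widetilde F)(v,\widetilde z)\le\Gamma-\tfrac18|\beta_{rr}||z|^2,$$
where $\Gamma$ is the right side of (7) minus its left side. Also, $(H_1-\widetilde H)(v)$ is at most the right side of (8).

Suppose that the conclusion fails, and write $\bar r=v(t,x)=\widetilde w(t,x)$. Then, for some $c>0$,

$$(F-\widetilde F)(t,x,\bar r,z)\le-c(1+|z|^2)\qquad\text{for all }z.\tag{9}$$

If $x\in\partial G$, we can also choose $\alpha$ with $H_1(t,x,\bar r)<-\alpha<\widetilde H(t,x,\bar r)$. If $x\in G$, let $\alpha=0$. On a small compact relative neighbourhood of $(t,x)$, maximize

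$$
v(t_1,x_1)-\widetilde w(t_2,x_2)-\alpha\big(\phi(x_1)-\phi(x_2)\big)-\frac{|x_1-x_2|^2+|t_1-t_2|^2}{2\varepsilon}-|x_1-x|^4-|t_1-t|^2 .
$$

As $\varepsilon\to0$, both maximizing points tend to $(t,x)$, the penalty tends to $0$, and the values $r_1,r_2$ of $v,\widetilde w$ tend to $\bar r$ [9, Proposition 3.7]. The spatial gradients of the two test functions are
$$p_i=(x_1-x_2)/\varepsilon+\alpha\nabla\phi(x_i)+o(1).$$

If $x_1\in\partial G$, then $\phi(x_2)\ge\phi(x_1)$, and Taylor's formula gives $\langle p_1,\nabla\phi(x_1)\rangle\le\alpha+o(1)$. Likewise, if $x_2\in\partial G$, then $\langle p_2,\nabla\phi(x_2)\rangle\ge\alpha-o(1)$. Thus the boundary alternatives fail strictly, and the interior inequalities apply at both points.

Absorb the terms that involve only one point into $v$ and $\widetilde w$, and apply the theorem on sums [9, Theorem 3.2]. Since $\sigma$ and $b$ are Lipschitz, the difference of the terms coming from $\partial_t+L$ is at most $O(|x_1-x_2|^2/\varepsilon)+o(1)$. Hence

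$$F(t_1,x_1,r_1,z_1)-\widetilde F(t_2,x_2,r_2,z_2)\ge-o(1),$$

where $z_i=\sigma^*(x_i)p_i$ and $z_1-z_2\to0$. After division by $1+|z|^2$, both $F$ and $\widetilde F$ are continuous in $(t,x,r)$ uniformly in $z$. Their local Lipschitz constants in $z$ are $O(1+|z|)$. By (9), the left side is therefore at most $(-c+o(1))(1+|z_1|^2)$, a contradiction. □

**Proposition 3.4.** *Let $f,h$ be Lipschitz in $(y,z)$, and let $I=[0,T)$ or $I=(t',T)$. Let $u$ be a subsolution and $u'$ a supersolution on $I$, both semicontinuous up to time $T$. If $u\le u'$ at time $T$, then $u\le u'$ on $I\times\overline G$.*

**Proof.** Let $R\ge1$ bound the transforms $v,w$ for all base times. It suffices to find $\delta>0$, independent of $t_*$, such that $u\le u'$ at time $t_*$ implies $u\le u'$ at all times in $I\cap(t_*-\delta,t_*)$.

Suppose that this implication fails. Put

$$\beta=\frac{Me^{-A\phi(x)}(2-e^{-r-R})}{t-t_*+\delta},$$

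where $M>0$ is the least number for which $v-w\le\beta(\cdot,\cdot,w)$ at those times. By semicontinuity, equality holds at some point. At that point,

$$0<\beta_r\le\beta\le2R,\qquad \beta_{rr}\le-\tfrac12e^{-2R}\beta,\qquad \beta_t\le-\beta/\delta .$$

So Lemma 3.3 applies, with $\lambda=0$, when $\delta$ is small. The right side of (8) is at most $(C'-A)\beta$, with $C'$ independent of $A$ and $\delta$. Fix $A>C'$. The right side of (7) is then at most $(C''-1/\delta)\beta$, which is negative for small $\delta$. This is a contradiction. □

**Corollary 3.5.** *For almost every path, every subsolution on $[0,T)$ with terminal values at most $l$ lies below $\overline u$, and every supersolution with terminal values at least $l$ lies above $\underline u$. If $f,h$ are Lipschitz in $(y,z)$, then $\underline u=\overline u$ everywhere. This field is then continuous, and it is a subsolution and a supersolution on every interval.*

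**Proof.** A subsolution of $(f,h)$ is a subsolution of $(f^m,h^m)$, so it lies below $u^m$. Supersolutions are treated symmetrically. In the Lipschitz case, Proposition 3.4 gives $\overline u\le\underline u$. □

## 4. Uniqueness for continuous nonlinearities

### 4.1. A strict comparison principle

The next result says that an additional interior source compensates for an arbitrary continuous boundary nonlinearity. The source has size $\theta/\sqrt\tau$ during a time $\tau$ and size $\theta$ otherwise. Its $L^2$ norm is therefore $O(\theta)$, uniformly in $\tau$.

**Proposition 4.1.** *Let $f$ be Lipschitz in $(y,z)$, let $h$ be continuous, and let $R_0,\theta>0$. There is $\tau_0\in(0,T\wedge1)$ such that, for each $\tau\in(0,\tau_0]$, the following holds for some $\zeta>0$.*

*Let $h_1,h_2$ satisfy* (H1) *and $|h_i-h|\le\zeta$ for $|y|\le R_0+1$. Let $u,u'$ be continuous on $[0,T]\times\overline G$, with $|u|\le R_0$ and $u(T,\cdot)\le u'(T,\cdot)+\zeta$. Suppose that, on every interval:*

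(i) *$u$ is a subsolution of $(f,h_1)$;*

(ii) *at the points where $|u'|<R_0+1$, the function $u'$ is a supersolution of $(f+\theta,h_2)$, and also of $(f+\theta/\sqrt\tau,h_2)$ if $t\ge T-\tau$.*

*Then $u<u'$ on $[0,T-\tau]\times\overline G$.*

**Proof.** Choose $R,C_0\ge1$ such that, for all $t_*,t,x$, the map $\Theta^{-1}(t,x,\cdot)$ sends $[-R_0-1,R_0+1]$ into $[-R,R]$, with derivative in $[1/C_0,C_0]$. Wherever $|v-w|<1/C_0$, we then have $|u-u'|\le C_0|v-w|<1$ and $|v|,|w|\le R$. Both barriers below are taken small enough that $|\beta|<1/C_0$ and $|\beta_r|\le1/2$.

Let $C$ be the constant of Lemma 3.3, and let $\varpi$ be a modulus of continuity of $h$ on $|y|\le R_0+1$. Put $\chi(r)=\cos(r/R)$. Then $|\chi|,|\chi'|\le1$, and $\chi''\le-1/(2R^2)$ on $[-R,R]$.

*Step 1: a gap is created.* Take $t_*=T$ and $\varepsilon\in(0,1]$. On $[T-\tau,T]$ put

$$\beta=\varepsilon\sqrt\tau\Big[e^{-\phi(x)/\sqrt\tau}+\chi(r)+2-\frac{5(T-t)}\tau\Big].$$

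If $\zeta\le\varepsilon\sqrt\tau$, then $v-w-\beta(\cdot,\cdot,w)<0$ at time $T$. Suppose that this function vanishes somewhere, and consider a zero $(t,x)$ with $t$ as large as possible. It is a maximum relative to $[t,T)\times\overline G$. At this point,

$$a_0\le5\varepsilon\sqrt\tau,\qquad a_1=O(\varepsilon),\qquad a_2=0,\qquad \beta_{rr}\le-\frac{\varepsilon\sqrt\tau}{2R^2}.$$

So Lemma 3.3 applies for small $\tau$, with $\lambda=\theta/\sqrt\tau$. The right side of (7) is at most $C'\varepsilon/\sqrt\tau$, where $C'$ does not depend on $\varepsilon$ or $\tau$. Fix $\varepsilon<\theta/(CC')$, so that (7) fails. If $x\in\partial G$, the right side of (8) is at most

$$-\varepsilon+5C\varepsilon\sqrt\tau+C\varpi(4C_0\varepsilon\sqrt\tau)+2C\zeta,$$

which is negative for small $\tau$ and $\zeta$. Hence there is no zero.

At time $t_0=T-\tau$ we have $\beta\le-\varepsilon\sqrt\tau$. Therefore

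$$u'-u\ge\gamma:=\varepsilon\sqrt\tau/C_0\qquad\text{at time }t_0 .$$

*Step 2: the gap cannot close.* We choose constants in the order $A,M,\delta,\epsilon,\kappa_0,\zeta$, independently of $u$ and $u'$. Set

$$A=5CR^2,\qquad C_2=2CR^2(9+4A^2)/A,\qquad M=4C_2 .$$

Take $\delta\in(0,1)$ such that $A\delta^{1/4}\le\frac12$, $M\delta^{1/4}\le1$ and

$$\tfrac18s^{-7/8}-\tfrac M4s^{-3/4}\log\tfrac1s\ \ge\ \tfrac A2s^{-3/4}+2C_2s^{-1/4}\qquad(0<s\le\delta).\tag{10}$$

Let $0<\epsilon<\gamma/(5C_0)$ and $0<\kappa_0\le\frac12$, and put $\varrho=\epsilon\delta\kappa_0/2<\gamma$.

Suppose that $u<u'$ fails somewhere before $t_0$. Take as base time the largest $t_*<t_0$ at which $\min_x(u'-u)=\varrho$. Then

$$w-v\ge\varrho/C_0\qquad\text{on }[t_*,t_0]\times\overline G.\tag{11}$$

Let $s_1=\delta\wedge(t_0-t_*)$. For $s=t-t_*\in[0,s_1]$ define

$$\kappa(s)=\frac{\kappa_0^2}{\kappa_0+s},\qquad \mu(s)=Ms^{1/4},\qquad \Phi=\phi(x)+\kappa(s)\in(0,1],$$

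$$P=\epsilon(\delta-s)\,e^{s^{1/8}}\,\Phi^{1+\mu},\qquad \beta=-P\big(1-As^{1/4}\chi(r)\big).$$

The last factor lies in $[\frac12,\frac32]$. Moreover $P\le3\epsilon\delta\Phi$ and $|\beta|\le5\epsilon\delta\Phi$.

The function $v-w-\beta(\cdot,\cdot,w)$ is negative at $s=s_1$. Indeed, either $\beta=0$ there, or $t=t_0$ and $w-v\ge\gamma/C_0>|\beta|$. At $s=0$ its maximum is at least $-\varrho+\epsilon\delta\kappa_0>0$. Consider a zero with $s\in(0,s_1)$ as large as possible. With $N=|\sigma^*\nabla\phi|/\Phi$, we have at this point

$$a_0\le2P,\qquad a_1\le3PN,\qquad a_2\le2As^{1/4}PN,\qquad \beta_{rr}\le-\frac{As^{1/4}P}{2R^2}.$$

By the choice of $A$, Lemma 3.3 applies with $\lambda=\theta$.

We first exclude (7). In the following bounds, $O(\epsilon)$ is uniform in $\kappa_0$ and $t_*$. We have $a_0+a_1+a_1^2=O(\epsilon)$ and

$$C\,\frac{a_0^2+s^{1/2}a_1^2+a_2^2}{|\beta_{rr}|}\le C_2P\big(s^{-1/4}+s^{1/4}N^2\big).\tag{12}$$

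Since $LP=(1+\mu)(P/\Phi)L\phi+\frac12\mu(1+\mu)PN^2$,

$$L\beta\le O(\epsilon)-C_2s^{1/4}PN^2.\tag{13}$$

Using $|\kappa'|\le1$ and $\log(1/\Phi)\le\log(1/s)+s/\Phi$, we obtain

$$
\begin{aligned}
P_s&=-\frac P{\delta-s}+P\Big[\tfrac18s^{-7/8}+\mu'\log\Phi+(1+\mu)\frac{\kappa'}\Phi\Big]\\
&\ge P\Big[\tfrac18s^{-7/8}-\tfrac M4s^{-3/4}\log\tfrac1s\Big]-10\epsilon .
\end{aligned}
$$

Together with (10), this gives

$$\beta_t=-(1-As^{1/4}\chi)P_s+\tfrac A4s^{-3/4}P\chi\le15\epsilon-C_2Ps^{-1/4}.\tag{14}$$

Adding (12)–(14), we see that the right side of (7) is at most $O(\epsilon)$. Fix $\epsilon$ so small that (7) fails.

It follows that $x\in\partial G$, so that $\Phi=\kappa(s)$. By (11),
$$\varrho/C_0\le|\beta|\le5\epsilon\delta\kappa(s).$$
Hence $\kappa(s)\ge\kappa_0/(10C_0)$ and $s\le10C_0\kappa_0$. Consequently $\kappa(s)^{\mu(s)}\to1$ as $\kappa_0\to0$, uniformly over the possible contact points. For small $\kappa_0$ we thus have

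$$\partial_n\beta\le-\tfrac12\epsilon(\delta-s)\kappa(s)^{\mu(s)}\le-\epsilon\delta/4 .$$

The right side of (8) is then at most
$$-\epsilon\delta/4+6C\kappa_0+C\varpi(5C_0\kappa_0)+2C\zeta.$$
This is negative for small $\kappa_0$ and $\zeta$, which contradicts Lemma 3.3. □

### 4.2. The main theorem

Besides (N), we use the following condition.

**(U)** For every $R$, the function $f$ is uniformly continuous in $(y,z)\in[-R,R]\times\mathbb R^d$, uniformly in $(t,x)$.

It holds, for example, for the sum of an arbitrary continuous function of $(t,x,y)$ and a function that is Lipschitz in $(y,z)$.

**Theorem 4.2.** *Assume* (H1)–(H3), (U) *and* (N).

(a) *For every $(t,x)$, we have $\underline u(t,x)=\overline u(t,x)$ almost surely, and the generalized BDSDE (2) has exactly one solution.*

(b) *The field $Y_t^{t,x}$ has a version that is a stochastic viscosity solution of (1). Every stochastic viscosity solution is a version of this field, and is almost surely continuous at each given point.*

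(c) *Suppose in addition that there is a $\sigma$-finite measure $\mathfrak m$ on $\overline G$ such that, for every $(t,x)$, the law of $X_s^{t,x}$ is absolutely continuous with respect to $\mathfrak m$ for almost every $s>t$. Then, for almost every path, $\underline u=\overline u$ everywhere. The solution is therefore continuous and unique path by path.*

The condition in (c) holds with Lebesgue measure if $\sigma\sigma^*$ is positive definite on $\overline G$. In that case $X$ spends no time on $\partial G$, by the occupation formula for $\phi(X)$, and Krylov's estimate applies inside $G$.

**Proof.** *Step 1: reductions.* Replace $y$ in $f$ by $(-R)\vee y\wedge R$. On $\{\mathcal R<R\}$, the fields $\overline u$ and $\underline u$ remain a subsolution and a supersolution. By Corollary 3.5, they lie between the extremal solutions of the modified problem. To prove the first assertion of (a), we may therefore assume that $f$ is uniformly continuous in $(y,z)$ on the whole space.

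Fix $t<T$, $x\in\overline G$ and $R_0>0$. By (N), separation of compact convex sets and a partition of unity in time, there is a continuous $e:[0,T]\to\mathbb R^d$ such that

$$\langle g(s,x',y),e(s)\rangle\ge1\qquad(x'\in\overline G,\ |y|\le R_0+1).$$

Next fix $\theta>0$. Convolution in $(y,z)$ gives functions $f^-\le f\le f^+$ that satisfy (H1), are Lipschitz in $(y,z)$, and obey $f^+-f^-\le\theta$.

*Step 2: translation of the noise.* For $\tau=1/j$ with $j$ large, choose a continuous $\lambda_\tau:[0,T]\to[\theta,\theta/\sqrt\tau]$ equal to $\theta$ on $[0,T-2\tau]$ and to $\theta/\sqrt\tau$ on $[T-\tau,T]$. Put $e_\tau=(\theta+\lambda_\tau)e$, and let $\mathcal S_\tau$ be the translation $B\mapsto B+\int_0^\cdot e_\tau\,ds$.

We have $\|e_\tau\|_{L^2}\le C_e\theta$, with $C_e$ independent of $\tau$ and $\theta$. By the Cameron–Martin theorem, $\mathcal S_\tau$ preserves null sets, its density has all moments, and

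$$|\mathbb P_2(\mathcal S_\tau^{-1}E)-\mathbb P_2(E)|\le C_e\theta\qquad\text{for every event }E.\tag{15}$$

Let $u,u',u''$ be the continuous fields that Corollary 3.5 associates with the data

$$(f^+,h^m,l^m),\qquad (f^-+\langle g,e_\tau\rangle,h_m,l_m),\qquad (f^-,h_m,l_m).$$

By comparison, $|u|\le\mathcal R$, $\overline u\le u$ and $u''\le\underline u$.

Compose the BDSDE for the third set of data with $\mathcal S_\tau$. The backward integral acquires the drift $\langle g,e_\tau\rangle$. Measurability is preserved, and so is integrability, by Lemma 2.1(a). Uniqueness for Lipschitz data gives

$$u'(t,x)=u''(t,x)\circ\mathcal S_\tau\le\underline u(t,x)\circ\mathcal S_\tau\qquad\text{almost surely}.\tag{16}$$

We discard one null set for all $j$ and $m$.

*Step 3: equality of the laws.* Fix a path with $\mathcal R\le R_0$. For $|y|\le R_0+1$ we have
$$f^-+\langle g,e_\tau\rangle\ge f^++\lambda_\tau.$$
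Apply Proposition 4.1 with $f^+$ in place of $f$. For every sufficiently small $\tau$, and then for large $m$, it gives $u(t,x)<u'(t,x)$. By (16),

$$\overline u(t,x)\le\underline u(t,x)\circ\mathcal S_{1/j}\qquad\text{for all large }j.$$

Fatou's lemma and (15) now give, for every $a\in\mathbb R$,

$$\mathbb P_2\big(\overline u(t,x)>a,\ \mathcal R\le R_0\big)\le\mathbb P_2\big(\underline u(t,x)>a\big)+C_e\theta .$$

Let $\theta\to0$, and then $R_0\to\infty$. Since $\underline u\le\overline u$, the two random variables have the same law and are equal almost surely.

As $X$ and $B$ are independent, Theorem 2.3 and Fubini's theorem give $\underline Y=\overline Y$ on $[t,T]$. The process $Z$ is then determined by (2). This proves (a), equation (2) being considered on $[t,T]$. Part (b) follows from Theorem 3.2, Corollary 3.5 and the semicontinuity of $\underline u$ and $\overline u$.

*Step 4: proof of (c).* By Fubini's theorem, for almost every path we have $\underline u=\overline u$ almost everywhere for $ds\otimes\mathfrak m$. Fix such a path, a base time $t_*<T$ and a point $x_*\in\overline G$.

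Let $v$ be the transform of $u^m$ or of $u_m$. By Itô's formula for $\eta(t_*,\cdot,\cdot)$, equation (6) also holds for this base time, for the same dense set of starting points. On $[t_*,t_*+\delta]$ we have, by (5) and uniformly in $m$,

$$|U|+|H|\le C,\qquad |F|\le C(1+|V|+\delta^{1/4}|V|^2).$$

For small $\delta$, Itô's formula for $U^2$ and localization give $\mathbb E_1\int|V|^2ds\le C$ on this interval. Taking expectations in (6), and using (3) and the continuity of $v$, we obtain

$$\big|v(t_*,x_*)-\mathbb E_1v\big(t_*+\delta,X^{t_*,x_*}_{t_*+\delta}\big)\big|\le C\delta^{1/4}.$$

Let $m\to\infty$. For almost every $\delta$, the two limiting expectations are equal. Hence $(\overline u-\underline u)(t_*,x_*)\le2C\delta^{1/4}$ for arbitrarily small $\delta$. □

**Remark 4.1.** Uniqueness requires the coefficients to be non-random. For $d=1$, $g=1$, $h=l=0$ and $f=|y-(B_T-B_t)|^{1/2}$, both $B_T-B_t$ and $B_T-B_t+(T-t)^2/4$ are solutions.

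## 5. Sharpness of the assumptions

### 5.1. Vanishing noise

**Proposition 5.1.** (a) *If $g=g(y)$ has a zero, then uniqueness fails for some data satisfying* (H1) *and* (U). *Thus, for $d=1$ and $g=g(y)$, condition* (N) *is necessary and sufficient for uniqueness for all such data.*

(b) *Let $G=(0,1)$, $L=\frac12\partial_x^2$, $f=l=0$ and $g=(T-t)^c$ with $c>0$, so that* (N) *fails only at $t=T$. Then uniqueness fails for some Hölder continuous $h$.*

**Proof.** Put $B'_s=B_T-B_{T-s}$.

(a) After a translation, $g(y)=yg_1(y)$ with $g_1$ bounded and $C^1$. Take $f=\sqrt{|y|}$ and $h=l=0$, so that $Y=0$ is a solution. The equation

$$dQ=\big(\tfrac12-\tfrac18|g_1(Q^2)|^2Q\big)ds+\tfrac12Q\langle g_1(Q^2),dB'\rangle,\qquad Q_0=0,$$

has a strong solution, which is positive for $s>0$ by variation of constants. By Itô's formula, $Y_t=Q^2_{T-t}$ and $Z=0$ form a second solution.

(b) Let $\nu=(1+c)/2$ and $h(y)=\operatorname{sgn}(y)|y|^a$, where $0<a\nu<\nu-\frac12$. With $s=T-t$, the process $N_s=\int_0^sr^c\,dB'_r$ is almost surely $o(s^\nu)$ as $s\to0$. Put

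$$v=s^\nu\Big(1-\min(x,1-x)\sqrt{(\nu+1)/s}\Big)_+^2 .$$

For small $s$, we have $v_s\le\frac12v_{xx}$ in the viscosity sense. On $\partial G$,
$$\partial_nv=-2\sqrt{\nu+1}\,s^{\nu-1/2},\qquad \pm h(N\pm v)\ge(s^\nu/2)^a.$$
So, near time $T$, the function $N+v$ is a subsolution and $N-v$ is a supersolution. Comparing them with $u^m$ and $u_m$ by Proposition 3.4, we get $(\overline u-\underline u)(t,0)\ge2(T-t)^\nu$ for all $t$ close to $T$, almost surely. □

### 5.2. Rotating noise

It is natural to hope that (N) could be weakened to $g\ne0$. This is false.

**Theorem 5.2.** *There are data satisfying* (H1)–(H3) *and* (U), *with $d=2$, $h=l=0$, $f$ bounded, $\sigma,b,g$ smooth and $|g|=1$ on $\overline G$, for which (2) has more than one solution.*

**Proof.** *The diffusion.* Let $T=1$, and write the points of $\mathbb R^5$ as $(\rho_1e^{i\alpha_1},\rho_2e^{i\alpha_2},x_5)$. Let $G$ be a smooth bounded connected neighbourhood of $\{\rho_1=\rho_2=1,\ 0\le x_5\le1\}$, with $\rho_1,\rho_2>0$ on $\overline G$. Let $g=(\cos\alpha_1,\sin\alpha_1)$ on $\overline G$.

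Given a smooth function $\varsigma$, we can choose smooth $\sigma,b$ such that the diffusion started at time $0$ from $(1,1,0)$ is

$$\rho_1=\rho_2=1,\qquad \alpha_1=W^1_s,\qquad \alpha_2=\int_0^s\varsigma(r)\,dW_r^2,\qquad x_5=s .$$

Then $k=0$. Put $\xi_s=\int_s^1e^{-(r-s)/2}dB_r$. The process $N_s=\langle g(X_s),\xi_s\rangle$ solves (2) for $f=0$, and the second component of its $Z$ vanishes. Our $f$ will depend on $z$ only through $z_2$. Thus, for a fixed path, $Y-N$ solves an ordinary BSDE with generator $f(s,X_s,y+N_s,z_2)$.

*The generator.* For $j\ge1$, let $t_j=1-2^{1-j}$, and let $t_j'$ be the midpoint of $[t_j,t_{j+1}]$. Choose a continuous function $a_j$ with $0\le a_j\le1/j$, supported in $(t_j',t_{j+1})$, with integral $A_j>0$. Let $\widetilde a_j$ be its translate to $(t_j,t_j')$. Let $p_r$ be the heat kernel on the circle, and define $\varepsilon_j$ by

$$A_j-2\varepsilon_j=\frac12\int a_j(r)\,\big\|p_{r-t_j'}-p_{r-t_j'}(\cdot+\pi)\big\|_{L^1}\,dr.\tag{17}$$

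Since $p_r>0$, we have $0<\varepsilon_j\le A_j/2$.

Choose finitely many continuous paths such that, with probability at least $1-2^{-j-1}$, the path $\xi$ is within $\varepsilon_{j+1}/2$ of one of them in the uniform norm. Let $c_j(t,\alpha_2)$ be a continuous $\mathbb R^2$-valued function, $2\pi$-periodic in $\alpha_2$, that equals each of these paths on some arc of length $2\ell_j>0$. Then there is an event $E$ of probability at least $\frac12$ on which, for every $j$, we have $|c_j-\xi|\le\varepsilon_{j+1}/2$ on one of these arcs. Call it the *good arc*.

With $S(y)=(-1)\vee y\wedge1$, define

$$
f=\begin{cases}
a_j(t)\,S\big(2(y-\langle g,c_j\rangle)/\varepsilon_{j+1}\big),&t\in[t_j',t_{j+1}],\\[2pt]
\widetilde a_j(t)\big[3(1\wedge M_j|z_2|)-1+2\varepsilon_j/A_j\big],&t\in[t_j,t_j'],
\end{cases}
$$

and $f=0$ at $t=1$. Let $\varsigma=0$ on $[t_j',t_{j+1}]$. On $[t_j,t_j']$ let $0\le\varsigma\le\varsigma_j$, with $\varsigma=\varsigma_j$ on the support of $\widetilde a_j$. The constants $\varsigma_j$ and $M_j$ are chosen below. On $[t_j,t_{j+1}]$, the function $f$ is Lipschitz in $(y,z)$ and $|f|\le3/j$. Hence (H1) and (U) hold, and the comparison theorem for BSDEs applies on each such interval.

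*Claim 1. The BSDE with value $0$ at $t_{j+1}$ is at most $0$ at $t_j$.*

On $[t_j',t_{j+1}]$, the angle $\alpha_2$ is frozen, and the solution is given by a semi-linear heat equation in $\alpha_1$. Since $S$ is odd and $g$ changes sign under $\alpha_1\mapsto\alpha_1+\pi$, uniqueness shows that the solution and its source term change sign too. By Duhamel's formula and (17), the value at $t_j'$ is at most $A_j-2\varepsilon_j$. On $[t_j,t_j']$, the solution with this constant terminal value is deterministic and equals $0$ at $t_j$.

*Claim 2. For suitable $\varsigma_j$ and $M_j$, and for paths in $E$, the BSDE with value $\varepsilon_{j+1}$ at $t_{j+1}$ is at least $\varepsilon_j$ at $t_j$.*

If $\alpha_2$ lies in the good arc, the solution on $[t_j',t_{j+1}]$ is $\varepsilon_{j+1}+\int_s^{t_{j+1}}a_j$. So the value at $t_j'$ is at least $A_j$ on that arc, and at least $-A_j$ elsewhere. By translation, assume that the arc is $[-\ell_j,\ell_j]$.

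Choose a smooth even function $\chi$ on $\mathbb R$ with the following properties:

- $\chi'$ and $\chi''$ are bounded, and $|\chi'|$ is bounded away from $0$ outside each neighbourhood of $0$;
- $\max\chi=\chi(0)=A_j$;
- $\chi\le-A_j$ outside $[-\ell_j,\ell_j]$, and $\chi\ge-2A_j$ on $[-\pi,\pi]$.

Choose a smooth $\Psi$ with $\Psi(y)\le y$, $0\le\Psi'\le1$ and $\Psi''$ bounded, such that $\Psi=A_j-\varepsilon_j/2$ on $[A_j-\varepsilon_j/4,\infty)$. Put

$$w(s,\alpha)=\Psi\Big(\chi(\alpha)+3\int_s^{t_j'}\widetilde a_j\Big).$$

Where $\Psi'\ne0$, we have $|\chi'|\ge\delta_j$ for some $\delta_j>0$. With $M_j=1/(\varsigma_j\delta_j)$ it follows that

$$w_s+\tfrac12\varsigma^2w_{\alpha\alpha}+3\widetilde a_j\,(1\wedge M_j|\varsigma w_\alpha|)\ge-C_j\varsigma_j^2,$$

where $C_j$ does not depend on $\varsigma_j$. Take the $\varsigma_j$ so small that $C_j\varsigma_j^2\le\varepsilon_j/2$ and that $\varsigma$ is smooth at $t=1$.

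Compare the BSDE with $w(s,\alpha_2)$ and with its translates by $2\pi\mathbb Z$. Since $w(t_j,\cdot)=A_j-\varepsilon_j/2$ on $[-\pi,\pi]$, the value at $t_j$ is at least

$$(A_j-\varepsilon_j/2)-\varepsilon_j/2-(A_j-2\varepsilon_j)=\varepsilon_j .$$

*Conclusion.* Let $Y^m,Y_m$ be the approximating solutions of Section 2.3. Their terminal values are $\pm1/m$, and their generators are bounded. So, for fixed $m$ and large $j$, we have $Y^m-N\ge\varepsilon_j$ and $Y_m-N\le0$ at time $t_j$.

Since $f_m\le f\le f^m$, the two claims carry these inequalities down to $t_1=0$ on $E$. Letting $m\to\infty$ gives $\overline Y_0-\underline Y_0\ge\varepsilon_1$ on $E$. □

This example uses a degenerate operator and a generator that is not Lipschitz in $z$. We do not know whether $g\neq0$ suffices for $d\ge2$ when one of these features is excluded.

### 5.3. Continuity may fail

Finally, the additional condition in Theorem 4.2(c) cannot simply be dropped. This is why Definition 3.1 uses semicontinuous envelopes.

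**Proposition 5.3.** *There are data satisfying* (H1)–(H3), (U) *and* (N) *for which, with positive probability, (1) has no continuous viscosity solution.*

**Proof.** Let $G$ be the unit disc, and take $d=1$, $g=1$, $\sigma=b=h=0$ and $l(x)=x_2$. Choose a compact convex set $\mathcal K\subset C[0,T]$ that contains $B_T-B_\cdot$ with positive probability. Map a Cantor subset of $[-\frac12,\frac12]$ continuously onto $\mathcal K$, and extend this to a continuous map $x_1\mapsto c(\cdot,x_1)$ on $[-1,1]$. Put

$$f=F_0(y-c(t,x_1)),\qquad F_0(y)=\operatorname{sgn}(y)\sqrt{|y|}.$$

Suppose that $B_T-B_\cdot\in\mathcal K$, and choose $x_1\in[-\frac12,\frac12]$ with $c(\cdot,x_1)=B_T-B_\cdot$. The interior equation contains no spatial derivatives. So, if $u$ is a continuous viscosity solution, then $v=u-(B_T-B_t)$ solves an ordinary differential equation for each $x\in G$.

For our $x_1$, this equation is $-v_t=F_0(v)$ with $v(T)=x_2$. For small $x_2\ne0$, its only solution is

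$$v=\operatorname{sgn}(x_2)\Big(\sqrt{|x_2|}+\frac{T-t}2\Big)^2 .$$

This function jumps at $x_2=0$ for every $t<T$, a contradiction. □

## References

[1] Addona, D., Bignamini, D., Orrieri, C. and Scarpa, L. Pathwise uniqueness by noise for singular stochastic PDEs. arXiv:2512.17736.

[2] Aman, A. and Owo, J.M. Generalized backward doubly stochastic differential equations driven by Lévy processes with continuous coefficients. arXiv:1011.3218.

[3] Aman, A. and Ren, Y. Stochastic viscosity solution for stochastic PDIEs with nonlinear Neumann boundary condition. arXiv:1011.3215.

[4] Barles, G. (1993). Fully nonlinear Neumann type boundary conditions for second-order elliptic and parabolic equations. *J. Differential Equations* **106** 90–106.

[5] Boufoussi, B., Van Casteren, J. and Mrhardy, N. (2007). Generalized backward doubly stochastic differential equations and SPDEs with nonlinear Neumann boundary conditions. *Bernoulli* **13** 423–446. arXiv:0708.4138.

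[6] Buckdahn, R., Keller, C., Ma, J. and Zhang, J. Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions. arXiv:1501.06978.

[7] Buckdahn, R. and Ma, J. (2001). Stochastic viscosity solutions for nonlinear stochastic partial differential equations, I and II. *Stochastic Process. Appl.* **93** 181–204, 205–228.

[8] Butkovsky, O. and Mytnik, L. Regularization by noise and flows of solutions for a stochastic heat equation. arXiv:1610.02553.

[9] Crandall, M.G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* **27** 1–67.

[10] Da Prato, G., Flandoli, F., Priola, E. and Röckner, M. Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift. arXiv:1109.0363.

[11] Diehl, J. and Friz, P. Backward stochastic differential equations with rough drivers. arXiv:1008.0290.

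[12] Friz, P. and Victoir, N. (2010). *Multidimensional Stochastic Processes as Rough Paths*. Cambridge Univ. Press.

[13] Gassiat, P. and Seeger, B. The Neumann problem for fully nonlinear SPDE. arXiv:2110.10337.

[14] Gyöngy, I. and Pardoux, E. (1993). On the regularization effect of space-time white noise on quasi-linear parabolic partial differential equations. *Probab. Theory Related Fields* **97** 211–229.

[15] Jia, G. A uniqueness theorem for solution of BSDEs. arXiv:0802.0616.

[16] Kobylanski, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. *Ann. Probab.* **28** 558–602.

[17] Kunita, H. (1990). *Stochastic Flows and Stochastic Differential Equations*. Cambridge Univ. Press.

[18] Lepeltier, J.-P. and San Martín, J. (1997). Backward stochastic differential equations with continuous coefficient. *Statist. Probab. Lett.* **32** 425–430.

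[19] Lions, P.-L. and Souganidis, P.E. (1998). Fully nonlinear stochastic partial differential equations. *C. R. Acad. Sci. Paris Sér. I* **326** 1085–1092.

[20] Pardoux, E. and Peng, S. (1994). Backward doubly stochastic differential equations and systems of quasilinear SPDEs. *Probab. Theory Related Fields* **98** 209–227.

[21] Pardoux, E. and Răşcanu, A. (2014). *Stochastic Differential Equations, Backward SDEs, Partial Differential Equations*. Springer.

[22] Pardoux, E. and Răşcanu, A. Continuity of the Feynman–Kac formula for a generalized parabolic equation. arXiv:1602.01309.

[23] Pardoux, E. and Zhang, S. (1998). Generalized BSDEs and nonlinear Neumann boundary value problems. *Probab. Theory Related Fields* **110** 535–558.

[24] Ren, Y., Aman, A. and Zhou, Q. Probabilistic representation of parabolic stochastic variational inequality with Dirichlet–Neumann boundary and variational generalized backward doubly stochastic differential equations. arXiv:2110.00750.

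[25] Ren, Y., Owo, J.M. and Aman, A. Stochastic viscosity solutions of reflected stochastic partial differential equations with non-Lipschitz coefficients. arXiv:2110.02074.

[26] Shi, Y., Gu, Y. and Liu, K. (2005). Comparison theorems of backward doubly stochastic differential equations and applications. *Stoch. Anal. Appl.* **23** 97–110.

[27] Shi, Y. and Zhu, Q. A Kneser-type theorem for backward doubly stochastic differential equations. arXiv:1006.1119.

[28] Zvonkin, A.K. (1974). A transformation of the phase space of a diffusion process that removes the drift. *Math. USSR Sb.* **22** 129–149.
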